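# Milnor invariants, crossing number and ropelength: a proof by matrix norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komendarczyk and Michaelides bounded the crossing number and ropelength of a link from below in terms of its Milnor linking numbers. We give a short proof of their full theorem, starting from Milnor's definition. The invariant appears as a corner entry of a product of triangular matrices. Each crossing increases a matrix norm by a factor of at most $1+s$, where $s>0$ is a free parameter, and a suitable choice of $s$ gives the theorem. No Gauss diagram formula, skein relation or Massey product is needed.

## 1. The theorem and earlier proofs

Let $L=L_1\cup\dots\cup L_n\subset\mathbb R^3$ be an oriented $C^1$ link, with $n\ge2$. Write $\mathrm{Cr}(L)$ for its crossing number. Its *thickness* is the largest radius of an embedded open normal tube, and its *ropelength* $\mathrm{rop}(L)$ is its total length divided by its thickness.

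A *top Milnor linking number* $\bar\mu$ is a Milnor invariant in which each of the $n$ indices occurs exactly once. It is a residue class modulo Milnor's indeterminacy $\Delta\ge0$. Let $[\bar\mu]$ be the least absolute value of an integer in this class.

**Theorem** (Komendarczyk–Michaelides [KM1]). *For every top Milnor linking number $\bar\mu$ of $L$,*
$$
\mathrm{rop}(L)^{4/3}\ \ge\ n^{1/3}\,[\bar\mu]^{1/(n-1)},
\qquad
\mathrm{Cr}(L)\ \ge\ \frac{n-1}{3}\,[\bar\mu]^{1/(n-1)} .
$$

The theorem addresses a question of Freedman and Krushkal [FK]. I know of two earlier approaches.

* The proof in [KM1] expresses $\bar\mu$ as a signed count of tree diagrams inside a Gauss diagram, and bounds that count. The formula comes from Kravchenko and Polyak [KP], who construct tree invariants of string links and identify them with Milnor's using Polyak's skein relation [P]. A further paper [KM2] extends the formula to closed links with indeterminacy.
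* Komendarczyk, Koytcheff and Manin [KKM] use Massey products and coisoperimetric inequalities to prove asymptotically sharp thickness bounds in all dimensions. In dimension three they recover the growth rate in terms of thickness when the lower invariants vanish, but without the explicit constants.

**What is new.** Call a crossing *mixed* if its two strands lie on different components. The new step is a direct proof, by a norm estimate, of the following inequality. It replaces the tree formula, the theory behind it, and the count of its terms.

**Proposition 1.** *If $L$ has a diagram with $c$ mixed crossings, then*
$$
[\bar\mu]\,s^{\,n-1}\le(1+s)^c\qquad\text{for every } s>0 .
$$

The passage to ropelength uses the familiar averaging and packing argument of Freedman–He [FH] and Buck–Simon [BS], versions of which appear in [KM1] and [K]. We prove what we need in full. We treat all components at once, and need neither the rearrangement inequality nor Jensen's inequality, both used in [KM1].

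**Proposition 2.** *The link $L$ has a diagram with at most $\frac12\,\mathrm{rop}(L)^{4/3}$ mixed crossings.*

The only outside facts used to prove these propositions are the Wirtinger presentation, the definition of $\bar\mu$, general position, the area formula, and the volume of a tube.

**Proof of the Theorem.** Put $M=[\bar\mu]$. We may assume $M>0$. Taking $s=eM^{-1/(n-1)}$ in Proposition 1 gives $e^{n-1}\le(1+s)^c\le e^{cs}$. So every diagram of $L$ satisfies
$$
c\ \ge\ \frac{n-1}{s}\ =\ \frac{n-1}{e}\,M^{1/(n-1)} .
$$
Since $e<3$, this proves the crossing number bound. With Proposition 2 it also gives
$$
\mathrm{rop}(L)^{4/3}\ \ge\ \frac{2(n-1)}{e}\,M^{1/(n-1)} . \tag{1}
$$
For $n\ge3$ we have $2(n-1)/e>n^{1/3}$. Indeed, $4/e>1.47>3^{1/3}$, and $(n-1)/n^{1/3}$ increases with $n$.

For $n=2$ the invariant is the linking number, so $M\le c$ for every diagram. Proposition 2 then gives $\mathrm{rop}(L)^{4/3}\ge2M\ge2^{1/3}M$. ∎

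Note that (1) improves the coefficient $n^{1/3}$ to one that is linear in $n$.

## 2. Milnor's definition

This section recalls standard material from [M]. After relabelling the components, we may take $\bar\mu=\bar\mu_{1\,2\dots n-1;\,n}$.

Let $G=\pi_1(\mathbb R^3\setminus L)$, with lower central series $G_1=G$ and $G_{q+1}=[G,G_q]$. Let $F$ be the free group on $x_1,\dots,x_n$, and map $x_j$ to a meridian of $L_j$. Take a word $w\in F$ that represents the longitude of $L_n$ modulo $G_n$. Its *Magnus expansion* is the power series in noncommuting variables obtained by substituting $1+X_j$ for $x_j$.

Let $\mu$ be the coefficient of $X_1X_2\cdots X_{n-1}$ in this series. Then $\bar\mu$ is the class of $\mu$ modulo $\Delta$, which does not depend on the choices made. In particular $[\bar\mu]\le|\mu|$, so $\Delta$ plays no further role.

The usual way to obtain $w$ from a diagram is as follows. Choose a base point on each component, and cut the components into *arcs* at the base points and undercrossings. Each arc determines a Wirtinger meridian in $G$. Map $x_j$ to the meridian of the first arc of $L_j$.

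When an arc $a$ passes under an arc $b$ and continues as $a'$, we have $a'=b^{-\varepsilon}ab^{\varepsilon}$, where $\varepsilon=\pm1$ is the sign of the crossing. The longitude of $L_n$ is $x_n^f\prod b^{\varepsilon}$. Here the product runs in order over the undercrossings of $L_n$, and $-f$ is the writhe of $L_n$.

Define words $W_q(a)\in F$ recursively. For an arc $a$ of $L_j$, put $W_q(a)=x_j$ if $q=1$ or if $a$ is the first arc. At each undercrossing put
$$
W_{q+1}(a')=W_q(b)^{-\varepsilon}\;W_{q+1}(a)\;W_q(b)^{\varepsilon}. \tag{2}
$$
Since $G_q/G_{q+1}$ is central in $G/G_{q+1}$, induction shows that $W_q(a)$ represents $a$ modulo $G_q$. We may therefore take
$$
w=x_n^f\prod W_n(b)^{\varepsilon}. \tag{3}
$$

## 3. Proof of Proposition 1

Reading Magnus coefficients from unipotent matrices is a classical device. See [KN], which also discusses earlier work of Murasugi. Our addition is to weight the matrices according to the diagram and follow their norms.

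We use real $n\times n$ matrices with the operator norm, and write $E_{u,v}$ for the matrix units. Say that $Z$ has *type $j$* if $Z_{uv}=0$ unless $u\le j<v$. Thus $Z$ is supported in an upper right block, and only the zero matrix has type $n$.

**Lemma.** *Let $Y$ have type $i$ and $Z$ have type $j$. Then $(I+Y)^{-1}=I-Y$. The conjugate $Z'=(I-Y)Z(I+Y)$ has type $j$ and satisfies*
$$
\|Z'\|\le(1+\|Y\|)\,\|Z\| .
$$
*If $i=j$, then $Z'=Z$.*

*Proof.* A nonzero term $Y_{ur}Z_{rv}$ requires $i<r\le j$. So $YZ=0$ if $i\ge j$, and in particular $Y^2=0$. Likewise $ZY=0$ if $i\le j$. Hence
$$
Z'=\begin{cases}(I-Y)Z,& i<j,\\ Z,& i=j,\\ Z(I+Y),& i>j.\end{cases}
$$
The norm bound follows. Multiplying on either side by an upper triangular matrix preserves type. ∎

Fix $s>0$. Let $c_j$ be the number of times $L_j$ passes under another component, so that $c=c_1+\dots+c_n$. Put
$$
t_j=s\,(1+s)^{-c_j},
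$$
and define a homomorphism $\rho:F\to GL_n(\mathbb R)$ by
$$
\rho(x_j)=I+t_jE_{j,j+1}\quad(j<n),\qquad \rho(x_n)=I .
$$
The matrix $\rho(w)$ is the Magnus expansion of $w$ evaluated at $X_j=t_jE_{j,j+1}$ for $j<n$ and $X_n=0$. The only monomial that contributes to the $(1,n)$ entry is $X_1\cdots X_{n-1}$. Therefore
$$
\rho(w)_{1n}=\mu\,t_1\cdots t_{n-1}. \tag{4}
$$

**Claim.** *For every $q$ and every arc $a$ of $L_j$, the matrix $\rho(W_q(a))-I$ has type $j$ and norm at most $s$.*

This is clear for $q=1$. Assume it for $q$, and follow the matrix $Z=\rho(W_{q+1}(a))-I$ as $a$ runs along $L_j$. On the first arc, $Z$ has type $j$ and norm at most $t_j$.

By (2), passing under an arc $b$ of $L_i$ conjugates $Z$ by $\rho(W_q(b))^{\varepsilon}$. By the induction hypothesis and the inverse formula in the Lemma, this matrix is $I+Y$, where $Y$ has type $i$ and $\|Y\|\le s$. The Lemma shows that $Z$ keeps its type, that a self-crossing leaves it unchanged, and that a mixed crossing multiplies its norm by at most $1+s$. So along the whole component,
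$$
\|Z\|\le t_j(1+s)^{c_j}=s .
$$
This proves the Claim.

Now apply $\rho$ to (3). The factor $x_n^f$ maps to $I$. So do the factors from self-crossings of $L_n$, because type $n$ means zero. Each of the other $c_n$ factors has norm at most $1+s$. A matrix entry is bounded by the norm, so (4) gives
$$
|\mu|\;s^{\,n-1}(1+s)^{-(c_1+\dots+c_{n-1})}\ \le\ \|\rho(w)\|\ \le\ (1+s)^{c_n}.
$$
Since $[\bar\mu]\le|\mu|$, this is Proposition 1. ∎

## 4. Proof of Proposition 2

If the thickness is zero, the ropelength is infinite and there is nothing to prove. Otherwise scale $L$ to thickness $1$, so that its length is $\ell=\mathrm{rop}(L)$. The open normal unit discs are then pairwise disjoint. We use two standard consequences.

* Different components are at distance at least $2$, since a shortest segment between them is normal to both.
* The discs along an arc of length $\sigma$ fill a volume $\pi\sigma$. This is the tube formula [G]. It applies because a curve of positive thickness is $C^{1,1}$: the volume element at a normal vector $u$ is $1-\kappa\cdot u$ almost everywhere, where $\kappa$ is the curvature vector, and the linear term integrates to zero over each disc.

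**Averaging.** On the compact surface $P=\bigcup_{i\ne j}L_i\times L_j$, consider the $C^1$ map
$$
\Gamma:P\to S^2,\qquad \Gamma(x,y)=\frac{x-y}{|x-y|}.
$$
For a regular value $v$, the points of $\Gamma^{-1}(v)$ are the mixed crossings of the projection along $v$, with $x$ above $y$. They are finite in number and transverse. A $C^1$-small perturbation of $L$ makes this projection a regular diagram without changing their number.

With respect to arclength, both partial derivatives of $\Gamma$ have norm at most $|x-y|^{-1}$. So its Jacobian is at most $|x-y|^{-2}$ in absolute value, and the area formula gives
$$
\frac1{4\pi}\int_{S^2}\#\Gamma^{-1}(v)\,dv\ \le\ \frac1{4\pi}\iint_P\frac{dx\,dy}{|x-y|^2}. \tag{5}
$$
Almost every $v$ is a regular value. It therefore suffices to bound the right side of (5) by $\frac12\ell^{4/3}$.

**Packing.** Fix $x\in L_i$. Let $\sigma(r)$ be the length of the part of $L\setminus L_i$ at distance less than $r$ from $x$, and put $g(r)=2\sigma(r)/r^3$. Since $d^{-2}=\int_d^\infty2r^{-3}\,dr$,
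$$
\int_{L\setminus L_i}\frac{dy}{|x-y|^2}=\int_0^\infty g(r)\,dr .
$$
The normal discs along the part measured by $\sigma(r)$ lie in the ball of radius $r+1$ about $x$. Hence $\pi\sigma(r)\le\frac43\pi(r+1)^3$, that is,
$$
g(r)\le\tfrac83\left(1+\tfrac1r\right)^3 .
$$
Thus $g\le9$ for $r\ge2$, and $g\le5$ for $r\ge\frac92$. Also $g=0$ for $r\le2$. Since $9(R-2)\le5R$ for $R\le\frac92$, it follows that $\int_0^Rg\le5R$ for every $R>0$.

On the other hand, $\sigma\le\ell$ gives $\int_R^\infty g\le\ell/R^2$. Taking $R=\ell^{1/3}$, we obtain $\int_0^\infty g\le6\ell^{1/3}$. Integrating over $x\in L$ bounds the right side of (5) by
$$
\frac{6}{4\pi}\,\ell^{4/3}<\frac12\,\ell^{4/3}.
$$
This proves Proposition 2 and completes the proof of the Theorem. ∎

## 5. A by-product: repeated indices

This section is not needed for the Theorem. At the cost of a worse constant, the norm argument also handles repeated indices, which [KM1] does not treat. A polynomial bound of this degree is what one expects from finite type theory [B].

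**Proposition 3.** *For arbitrary indices, $[\bar\mu_{i_1\dots i_k;\,j}]\le e\,\big(7\,\mathrm{Cr}(L)\big)^k$.*

*Proof.* Take a diagram with $C=\mathrm{Cr}(L)$ crossings. If $C=0$, the link is trivial, so assume $C\ge1$. Relabel so that $j=n$, and define $w$ by (3) with $W_{k+1}$ in place of $W_n$. The invariant is the class of the coefficient $\mu$ of $X_{i_1}\cdots X_{i_k}$ in the Magnus expansion of $w$.

Put $s=1/(2C)$ and $t=1/(7C)$. Using matrices of size $k+1$, define
$$
\rho(x_i)=I+t\sum_{p:\ i_p=i}E_{p,p+1}.
$$
Then $\rho(w)_{1,k+1}=\mu t^k$, and $\|\rho(x_i)^{\pm1}-I\|\le t/(1-t)\le s/3$.

By induction on $q$, we have $\|\rho(W_q(a))^{\pm1}-I\|\le s$ for every arc $a$. Indeed, each of the at most $C$ conjugations in (2) multiplies this norm by at most $(1+s)^2$, and $(1+s)^{2C}\le e<3$.

Finally, $|f|\le C$, so $\rho(w)$ is a product of at most $2C$ matrices of norm at most $1+s$. Hence $|\mu|\,t^k\le e$. ∎
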